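\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Kh}{\overline{Kh}{}'}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pr}{pr}

\title{The odd Khovanov homology of Montesinos links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pretzel knots have long been known to carry torsion in odd Khovanov homology which is absent from the even theory, but only isolated pieces of it have been accounted for. We compute the integral odd Khovanov homology of every Montesinos link in terms of one explicit integer matrix. For $3$-strand pretzel links we deduce a closed formula, including all torsion. We also show that odd Khovanov homology detects which pretzel links are quasi-alternating.
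\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the odd Khovanov homology, with integer coefficients, of all Montesinos links. The theory is due to Ozsv\'ath, Rasmussen and Szab\'o \cite{ORS}. We work with the reduced group $\Kh(L)$; the unreduced group consists of two copies of it. If $L$ is quasi-alternating, then $\Kh(L)$ is torsion-free and lies on one diagonal, so it can be read off from the Jones polynomial and the signature \cite[Section 5]{ORS}.

For other links much less is known. Shumakovitch \cite{Shu} found by computer that pretzel knots such as $P(-3,3,3)$ have torsion with no counterpart in the even theory, and he pointed out that the construction did not explain it. Migdail and Wehrli \cite{MW} related the torsion of this knot to a module structure, and Ebert and Schelstraete \cite{ES} found $\Z/n$ torsion for $P(-n,n,n)$. The even homology of $3$-strand pretzel links is known over $\Z$ \cite{Man}. To our knowledge, their odd homology has not been determined, even over $\Q$.

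Our method is to simplify the cube of resolutions one crossing at a time, as in the algorithms of Bar-Natan \cite{BN} and Sch\"utz \cite{Sch}. The torsion depends on the signs in the cube, so we first rewrite the complex in terms of the Tait graph, where the signs are natural. Each rational tangle then collapses to a lattice with a nilpotent endomorphism, and adding tangles corresponds to tensoring lattices.

We fix some conventions. A checkerboard coloring of a diagram gives a Tait graph, with a vertex for each black region and an edge for each crossing. We call an edge \emph{positive} if the $0$-smoothing of its crossing joins the black regions, and \emph{negative} otherwise. A graph with two terminal vertices describes a tangle. A single edge has fraction $\pm1$, fractions add under parallel composition, and their reciprocals add under series composition \cite{GK}. The Montesinos link $M(r_1,\dots,r_k)$ is given by the parallel composition of rational tangles with fractions $r_i\in\Q$. For nonzero integers $n_i$, the pretzel link $P(n_1,\dots,n_k)$ is $M(1/n_1,\dots,1/n_k)$. Thus $P(-2,3,3)$ is the positive $(3,4)$ torus knot. We write $t$ for the homological grading and $q$ for the quantum grading. A \emph{diagonal} is a level set of $q-2t$.

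\begin{theorem}\label{intromain}
For every Montesinos link $L=M(r_1,\dots,r_k)$,
\[
\Kh(L)\cong(\ker\Phi\oplus F_+)\oplus(\coker\Phi\oplus F_-),
\]
where the integer matrix $\Phi$ and the free abelian groups $F_\pm$ are given in Definition~\ref{phidef}. The two bracketed summands lie on adjacent diagonals, with the bigradings given in Theorem~\ref{main}.
\end{theorem}

For a pretzel link, $\Phi$ is multiplication by $y_1+\dots+y_k$ between two sets of monomials. We do not give its Smith normal form in general. For three strands we do (Theorem~\ref{three}), and the torsion is as follows.

\begin{theorem}\label{introtorsion}
Let $2\le l\le m\le n$. The torsion subgroup of $\Kh(P(-l,m,n))$ is
\[
\begin{cases}
(\Z/l)^{\max(1,\,n-l)} & \text{if } m=l,\\
\Z/l\oplus\Z/(l^2-1) & \text{if } m=n=l+1,\\
(\Z/l)^2\oplus\Z/(l^2-1) & \text{otherwise.}
\end{cases}
\]
\end{theorem}

The relation responsible for the first copy of $\Z/l$ exists for any number of strands, and it leads to our last result.

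\begin{theorem}\label{qa}
A pretzel link $L$ is quasi-alternating if and only if $\Kh(L)$ is torsion-free and lies on one diagonal.
\end{theorem}

Greene \cite{Gre} classified the quasi-alternating pretzel links using Donaldson's theorem and Heegaard Floer homology. Our proof uses neither. His example $11n_{50}$ shows that Theorem~\ref{qa} does not extend to all Montesinos links.

\section{The general formula}

\subsection{Blocks}

\begin{definition}
A \emph{block} is a finitely generated free abelian group $V$, with a chosen basis and an endomorphism $\lambda$. Each basis vector $v$ carries two integers, its \emph{weight} $w(v)$ and its \emph{degree} $d(v)$, and $\lambda$ raises weight by one. No relation between $\lambda$ and degree is assumed.

We write $V_0$, $V_{\ge0}$, and so on for the spans of the basis vectors of the indicated degrees, and $\pr$ for the projection onto such a span. The tensor product of two blocks has the product basis, on which weights and degrees add, and the endomorphism $\lambda\otimes1+1\otimes\lambda$.
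\end{definition}

\begin{definition}\label{rules}
A \emph{block for} $r\in\Q$ is any block produced by the following rules.
\begin{enumerate}
\item[(B1)] The group $\Z$, with $\lambda=0$, weight $0$ and degree $\pm1$, is a block for $\pm1$.
\item[(B2)] Adding $\pm1$ to all degrees turns a block for $r$ into a block for $r\pm1$.
\item[(B3)] Let $V$ be a block for $r\in(0,1]$. Let $U$ be the kernel of $\pr\circ\lambda\colon V\to V_0$, and let $\pi\colon V\to U$ be a weight-preserving retraction. Then $V\oplus U$, with the endomorphism $(v,v')\mapsto(\lambda v,\pi v)$, is a block for $r/(1+r)$. The second summand has degree $0$, and its weights are raised by one.
\item[(B4)] Let $V$ be a block for $r\in[-1,0)$. Let $U$ be a weight-graded complement of $\lambda(V_0)$ in $V$. Then $V\oplus U$, with the endomorphism $(v,v')\mapsto(\lambda v+v',0)$, is a block for $r/(1-r)$. The second summand has degree $0$, and its weights are lowered by one.
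\end{enumerate}
In (B3) and (B4), any weight-homogeneous basis of $U$ may be used.
\end{definition}

This recursion is modelled on the description of stable vector bundles on a cuspidal cubic by Bodnarchuk and Drozd \cite{BD}, although we will need no algebraic geometry.

\begin{lemma}\label{exist}
The choices in (B3) and (B4) can always be made, and every $r\in\Q$ has a block. If $r\notin\Z$, a block for $r$ has the form $V^+\oplus V^-$, with $V^+$ in degree $\lceil r\rceil$ and $V^-$ in degree $\lfloor r\rfloor$. Moreover $\lambda|_{V^+}$ is split injective, and $\pr\circ\lambda\colon V\to V^-$ is surjective.
\end{lemma}

\begin{proof}
We induct on the number of rules applied. Rule (B2) preserves the assertions. In (B3), the map $\pr\circ\lambda\colon V\to V_0$ is onto, by induction or because $V_0=0$. Hence $\pi$ exists, and $v\mapsto(\pr\lambda v,\pi v)$ is an isomorphism from $V$ onto $V_0\oplus U$. The target is the new $V^-$, and the source contains the new $V^+$ as a summand, so both assertions hold for the new block.

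In (B4), $\lambda|_{V_0}$ is split injective, so $U$ exists. The new endomorphism maps the new $V^+=V_0\oplus U$ isomorphically onto $V$, which contains the new $V^-$. Again both assertions follow.

For existence, use (B2) to reduce to $0<|r|\le1/2$. Such an $r$ arises by (B3) or (B4) from a number with smaller denominator.
\end{proof}

\subsection{Formula for Montesinos links}

The rules also build a Tait graph for the tangle $r$. Rule (B1) starts with one edge, (B2) adds a parallel edge of the indicated sign, and (B3) and (B4) add a positive and a negative edge in series, respectively. Given $r_1,\dots,r_k$, choose a block for each $r_i$, and let $V$ be their tensor product. We use the corresponding diagram of $M(r_1,\dots,r_k)$.

\begin{definition}\label{phidef}
Let
\[
\Phi=\pr\circ\lambda\colon V_{\ge0}\longrightarrow V_{\le0}.
\]
The free abelian group $F_+$ has one generator of weight $w(v)-i$ for each basis vector $v$ and each $i$ with $2\le i\le d(v)$. The free abelian group $F_-$ has one generator of weight $w(v)+i$ for each $v$ and each $i$ with $2\le i\le-d(v)$.
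\end{definition}

Orient the diagram, and let $n_+$ and $n_-$ be its numbers of positive and negative crossings. (These signs are not the signs of the edges.) Let $p$ be the number of positive edges introduced by (B1) and (B2), and let $s$ be the number of uses of (B4). Put
\[
t_0=p+s-n_-,\qquad q_0=t_0+1+n_+-n_-.
\]

\begin{theorem}\label{main}
There is an isomorphism
\[
\Kh(M(r_1,\dots,r_k))\cong(\ker\Phi\oplus F_+)\oplus(\coker\Phi\oplus F_-).
\]
An element of weight $w$ has $(t,q)=(t_0+w,\,q_0+2w)$ in the first summand, and $(t,q)=(t_0+w,\,q_0+2w-2)$ in the second.
\end{theorem}

\subsection{Pretzel links, and an example}\label{pretzelblock}

Repeating (B3) or (B4) shows that $\Z[y]/(y^{|n|})$, with $\lambda=y$, is a block for $1/n$. If $n>0$, the monomial $1$ has degree $1$ and weight $0$. If $n<0$, the monomial $y^{|n|-1}$ has degree $-1$ and weight $0$. All other monomials have degree $0$. So for $P(n_1,\dots,n_k)$ we have
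\[
V=\Z[y_1,\dots,y_k]/(y_1^{|n_1|},\dots,y_k^{|n_k|}),\qquad\lambda=y_1+\dots+y_k.
\]
Changing the signs of all the $n_i$ replaces $\Phi$ by its transpose and interchanges $F_+$ and $F_-$.

Take $P(-2,3,3)$, with variables $x,y,z$. Here $(t_0,q_0)=(3,12)$, and $F_+=\Z$ lies in bigrading $(0,6)$. The map $\Phi$ kills $1$, which gives $\Z$ in bigrading $(2,10)$. It sends $x,y,z$ to $xy+xz$, $xy+yz$, $xz+yz$, which gives $\Z/2$ in bigrading $(4,12)$. The remaining monomials contribute $\Z/3$ in bigrading $(5,14)$ and $\Z$ in bigrading $(5,16)$.

\subsection{Formula for three strands}

Up to mirroring, a $3$-strand pretzel link which is neither alternating nor an unlink has the form $P(-l,m,n)$ with $l\ge2$ and $1\le m\le n$. Put $I_m=\{0,1,\dots,m\}\setminus\{1\}$ and $f_m=\sum_{i\in I_m}X^i$. Define integers $\chi_\omega$ by
\[
\sum_{\omega\in\Z}\chi_\omega X^\omega=(1+X^{-1}+\dots+X^{1-l})\,f_{m+n}-f_mf_n,
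\]
and define finite groups
\[
T_\omega=\begin{cases}
\Z/l & \text{if } \omega=l\le m,\\
\Z/(l^2-1) & \text{if } \omega=l+1\le m,\\
\Z/l & \text{if } l<m \text{ and } \omega=l+2\le n,\\
\Z/l & \text{if } l=m \text{ and } l+2\le\omega\le n,\\
0 & \text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{three}
Let $l\ge2$ and $1\le m\le n$. Then $\Kh(P(-l,m,n))$ is supported in the quantum gradings $2\omega+l-2+n_+-2n_-$, for $\omega\in\Z$. In such a grading it consists of
\begin{align*}
&\Z^{\max(\chi_\omega,0)} &&\text{in homological grading } \omega+l-1-n_-,\\
&\Z^{\max(-\chi_\omega,0)}\oplus T_\omega &&\text{in homological grading } \omega+l-n_-.
\end{align*}
\end{theorem}

Theorem~\ref{introtorsion} follows by summing the groups $T_\omega$. For example, $P(-3,5,7)$ has $n_+=3$ and $n_-=12$. Its homology has rank $13$, with torsion $\Z/3$, $\Z/8$ and $\Z/3$ in bigradings $(-6,-14)$, $(-5,-12)$ and $(-4,-10)$.

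\begin{corollary}\label{embed}
Every finite abelian group embeds in $\Kh(L)$ for some $3$-strand pretzel link $L$ such that $\Kh(L)\otimes\Q$ lies on one diagonal.
\end{corollary}

\section{Preliminaries for the proof}

\subsection{The complex of a signed graph}

Bloom \cite{Blo} showed that the odd complex depends only on combinatorial data which are preserved by mutation. We need a description of the same kind in terms of the Tait graph.

Let $G$ be a graph with oriented, signed edges $E=E_+\sqcup E_-$. A \emph{state} is a subset $S\subset E$, regarded as a spanning subgraph. Put
\[
M(S)=\Lambda^*\big(\widetilde H_0(S)\oplus H_1(S)\big).
\]
An edge $e$ has a boundary $\partial e\in\widetilde H_0(S)$, and it defines a functional $e^*$ on $H_1(S)$, the coefficient of $e$. For $e\notin S$, let $\alpha_e\colon M(S)\to M(S+e)$ be induced by inclusion. For $e\in S$, define $\beta_e\colon M(S)\to M(S-e)$ as follows. If $e$ is a bridge of $S$, lift to $M(S-e)$ and multiply on the left by $\partial e$. Otherwise, contract with $e^*$.

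\begin{lemma}\label{relations}
For $e\ne f$ we have $\alpha_e\alpha_f=\alpha_f\alpha_e$, $\beta_e\beta_f=-\beta_f\beta_e$, and $\alpha_e\beta_f=\beta_f\alpha_e$.
\end{lemma}

\begin{proof}
The first identity is clear. Multiplications by classes in $\widetilde H_0$ and contractions on $H_1$ all anticommute. This proves the second identity, except when $e$ and $f$ are not bridges of $S$ but together form a cut. In that case orient them so that $e^*=f^*$ on $H_1(S)$. Then $\partial e=-\partial f$ in $\widetilde H_0(S-e-f)$, and the identity holds again.

The third identity is clear unless $f$ is a bridge of $S$ but not of $S+e$. Then $f^*$ vanishes on $H_1(S)$ and $\partial f$ vanishes in $\widetilde H_0(S+e-f)$, so both sides are zero.
\end{proof}

We therefore have a complex
\[
C(G)=\bigoplus_S\Lambda^{\rm top}\big(\Z^{S\cap E_-}\big)\otimes M(S),
\]
whose differential on the summand of $S$ is
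\[
\sum_{e\in E_-\setminus S}(e\wedge)\otimes\alpha_e+(-1)^{|S\cap E_-|}\sum_{e\in E_+\cap S}1\otimes\beta_e.
\]
We give $\Lambda^{a_0}\widetilde H_0(S)\otimes\Lambda^{a_1}H_1(S)$ the bigrading
\[
(h,j)=\big(|S\cap E_-|-|S\cap E_+|,\ a_1-a_0-|S\cap E_+|\big).
\]
The differential has bidegree $(1,0)$.

\begin{proposition}\label{model}
Let $G$ be the Tait graph of a connected diagram of $L$, with $\nu$ vertices. Then $H(C(G))\cong\Kh(L)$, where
\[
t=h+|E_+|-n_-,\qquad q=2j+\nu-1+|E_+|+n_+-2n_-.
\]
\end{proposition}

\begin{proof}
We first recall the construction of \cite{ORS}. A resolution is assigned the exterior algebra on the differences of its circles. A merge acts by the quotient map. A split acts by lifting and multiplying on the left by the difference of the two new circles, in the order specified by an arrow at the crossing. These maps are multiplied by signs which make every face of the cube anticommute.

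There is one more condition, on the faces where both composites vanish. In such a face, two arcs have interleaved endpoints on one circle. These faces are of two types, X and Y, which are interchanged by reversing either arrow. The product of the four signs must be $1$ on one type and $-1$ on the other, and both choices give the same homology \cite[Lemma 2.4]{ORS}.

The resolution corresponding to $S$ is the boundary of a regular neighborhood of $S$ in the sphere. By Mayer--Vietoris and Alexander duality, its exterior algebra is
\[
N(S)=\Lambda^*\big(\widetilde H_0(S)\oplus H^1(S)\big).
\]
The splits occur when a bridge $e$ is deleted, or when an added edge $e$ closes a cycle. Choose the arrows so that these splits multiply by $\partial e$ and by $e^*$, respectively.

The algebra $N(S)$ acts on $M(S)$ by multiplication and contraction. Let $b$ be the rank of $H_1(S)$, and choose a generator $v_S$ of $\Lambda^bH_1(S)$. Then $\xi\mapsto(-1)^{b|\xi|}\,\xi\cdot v_S$ is an isomorphism $N(S)\to M(S)$. Under these isomorphisms, each $\alpha_e$ or $\beta_e$ leaving $S$ becomes the merge or split map times the following sign, where $c=\pm1$.
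\[
\begin{array}{l|l|l}
\text{map} & \text{definition of } c & \text{sign}\\ \hline
\alpha_e,\ e \text{ joins two components} & v_S=c\,v_{S+e} & c\\
\alpha_e,\ e \text{ closes a cycle} & v_S=c\,e^*\cdot v_{S+e} & (-1)^{b+1}c\\
\beta_e,\ e \text{ a bridge} & v_S=c\,v_{S-e} & (-1)^bc\\
\beta_e,\ e \text{ not a bridge} & e^*\cdot v_S=c\,v_{S-e} & c
\end{array}
\]
So $C(G)$ is the cube of \cite{ORS}, with signs that make every face anticommute.

Consider a face of type X or Y with initial state $S$. Its arcs lie on opposite sides of the circle, so they come from a positive bridge $f\in S$ and a negative edge $e\notin S$ which closes a cycle $\gamma$ through $f$. Normalize $\gamma$ by $e^*(\gamma)=1$, and put $\eta=f^*(\gamma)=\pm1$. The product of the four signs does not depend on the chosen generators, so we may take $v_S=v_{S-f}=v_{S+e-f}$ and $v_{S+e}=\gamma\wedge v_S$. The table then contributes $-\eta$, and the signs in the differential of $C(G)$ contribute $-1$. The product is $\eta$.

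Now $\gamma$ is the arc of $e$, closed up on the black side of the circle. Up to a universal sign, $\eta$ is its intersection number with the arc of $f$. Thus $\eta$ depends only on the configuration of the two arrows, and it changes when either is reversed. It therefore distinguishes type X from type Y, as required.

Finally, $S$ has $h+|E_+|$ smoothings of type $1$ and $\tilde b_0+b+1$ circles, where $\tilde b_0$ is the rank of $\widetilde H_0(S)$. The summand $\Lambda^{a_0}\otimes\Lambda^{a_1}$ has exterior degree $a_0+b-a_1$ in $N(S)$. Hence
\[
q=\tilde b_0+b-2(a_0+b-a_1)+h+|E_+|+n_+-2n_-.
\]
Substituting $\tilde b_0-b=\nu-1-|S|$ gives the stated formula.
\end{proof}

\subsection{Cancellation}

We will use Gaussian elimination \cite{BN} in the following form. Suppose that a complex with differential $D$ splits as $A\oplus A'\oplus R$ as a graded group, and that the component $\varphi\colon A\to A'$ of $D$ is an isomorphism. Then $A\oplus D(A)$ is an acyclic subcomplex. The quotient is $R$, with differential
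\begin{equation}\label{gauss}
D_{R\to R}-D_{A\to R}\,\varphi^{-1}\,D_{R\to A'}.
\end{equation}
In our applications the second term will vanish.

\subsection{Labelled graphs and the plan of the proof}

A \emph{labelled graph} is a graph $G$ with oriented edges, together with a block $(V_e,\lambda_e)$ for each edge $e$. Given a basis vector $v_e$ of each block, form a signed graph $G_v$ by replacing each $e$ with $|d(v_e)|$ parallel copies having the sign of $d(v_e)$. Put
\[
C(G)=\bigoplus_vC(G_v),
\]
where the bigrading of $C(G_v)$ is shifted by $(w,w)$, with $w=\sum_ew(v_e)$.

On a state $S$ containing no copy of $e$, let $u_e$ be left multiplication by $(-1)^{|S\cap E_-|}\partial e$. On all other states, where $\partial e=0$, let $u_e=0$. A state of the first kind makes sense for every choice of $v_e$, so $\lambda_e\otimes u_e$ is an endomorphism of $C(G)$ of bidegree $(1,0)$. The differential of $C(G)$ is the sum of the differentials of the $C(G_v)$ and of the maps $\lambda_e\otimes u_e$.

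This differential squares to zero. Indeed, $u_e$ commutes with $\alpha_f$ and anticommutes with $\beta_f$ and $u_f$ when $f$ is not a copy of $e$, so the corresponding terms of the differential anticommute. Its composites with itself, and with the maps belonging to copies of $e$, vanish.

A signed graph is the same as a graph labelled by the blocks in (B1). We will show that edges in parallel, and certain edges in series, can be merged without changing the homology. These moves reduce the Tait graph of a Montesinos link to one labelled edge, whose homology we then compute.

\section{Proof of the general formula}

\subsection{Edges in parallel}

\begin{lemma}\label{parallel}
Suppose that $e$ and $e'$ have the same initial and terminal vertices. Replacing them by one edge labelled $V_e\otimes V_{e'}$ does not change the bigraded homology.
\end{lemma}

\begin{proof}
The maps $u_e$ and $u_{e'}$ agree on states containing no copy of either edge, and both vanish on all other states. So the original complex is the complex for the merged edge, with one difference: a basis vector $v$ of $V_e\otimes V_{e'}$ may be represented by parallel edges of both signs, whose signs add up to $d(v)$. It suffices to show that, for one such $v$, a positive edge $f$ and a negative edge $g$ can be removed from this bundle.

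Split the part of the complex belonging to $v$ as $C_\emptyset\oplus C_f\oplus C_g\oplus C_{fg}$, according to $S\cap\{f,g\}$. Let $\gamma$ be the cycle $g-f$. For $f,g\notin S$ we have
\[
M(S+f+g)=M(S+f)\oplus\gamma\wedge M(S+f).
\]
This gives a splitting $C_{fg}=C'\oplus C''$, which is preserved by the maps belonging to all other edges. The map $\alpha_g\colon C_f\to C'$ is an isomorphism. So is $\beta_f\colon C''\to C_g$, because
\[
\beta_f(\gamma\wedge\xi)=-\xi-\gamma\wedge(f^*\cdot\xi)
\]
is minus the result of rerouting all cycles in $\xi$ from $f$ to $g$.

Apply \eqref{gauss} with $A=C_f\oplus C''$ and $A'=C'\oplus C_g$. The term $\lambda\otimes u$ of the merged edge involves only $C_\emptyset$ among the four summands. Hence the only component from $R$ to $A'$ is $C_\emptyset\to C_g$. We have $\varphi^{-1}(C_g)=C''$, and no component goes from $C''$ to $R$. The correction term therefore vanishes, and $R$ is the complex with $f$ and $g$ removed.
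\end{proof}

\subsection{Edges in series}

\begin{lemma}\label{series}
Let $b$ be a vertex of valence two, with an edge $e$ from $a$ to $b$ and a signed edge $f$ from $b$ to $c$. Suppose that $e$ is labelled by a block $V$ for $r$. Let $G'$ be the graph in which this path is replaced by one edge from $a$ to $c$.
\begin{enumerate}
\item If $f$ is positive and $r\in(0,1]$, label the new edge by the block of (B3). Then $H(C(G))$ is $H(C(G'))$ shifted by $(-1,-1)$.
\item If $f$ is negative and $r\in[-1,0)$, label the new edge by the block of (B4). Then $H(C(G))$ is $H(C(G'))$ shifted by $(1,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x=b-a$ and $u=c-a$. The states containing $f$ form a complex $C_1$. Contracting $f$ identifies $C_1$ with the complex of $G'$ whose new edge is labelled by $V$, with the shift stated in the lemma.

The states not containing $f$ form a tensor product $K\otimes C_0$. Here $C_0$ is the complex of $G$ with $e$, $f$ and $b$ removed, and $K$ is the complex of the labelled edge $e$ alone. We have
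\[
K=V\cdot1\ \oplus\ V\cdot x\ \oplus\ W,
\]
where $W$ is a copy of $V_1$ in case (1) and of $V_{-1}$ in case (2). It comes from the states containing the copy of $e$.

In case (1), $K\otimes C_0$ is a subcomplex. The differential of $K$ sends $v\cdot1$ to $\lambda v\cdot x$, and it maps $W$ isomorphically onto $V_1\cdot x$. Define a chain map $\Pi\colon K\to U$ by sending $v\cdot1$ to $\pi v$ and the other two summands to zero. By Lemma~\ref{exist}, $\pr\circ\lambda$ maps $\ker\pi$ isomorphically onto $V_0$, so $\ker\Pi$ is contractible. Dividing by $\ker\Pi\otimes C_0$ leaves $C_1\oplus(U\otimes C_0)$, with the two summands joined by $(\Pi\otimes1)\beta_f$.

On a state containing the copy of $e$, this map is zero, since $\beta_f$ lands in $W\otimes C_0$. On any other state $f$ is a bridge, and $\beta_f$ multiplies by $\partial f=u-x$. The joining map is therefore $\pi\otimes u$. This is the complex of $G'$ with the block of (B3).

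In case (2), $C_1$ is a subcomplex. The differential of $K$ sends $v\cdot1$ to the sum of $\lambda v\cdot x$ and the projection of $v$ to $W$. Since $\lambda$ maps $V_0$ isomorphically onto $V/U$, the quotient $K/(U\cdot x)$ is contractible. We may therefore pass to the subcomplex $C_1\oplus(U\cdot x\otimes C_0)$. Its summands are joined by $\alpha_f$, which sends $x$ to $u$. So the joining map is the inclusion $U\to V$ tensored with $u$.

Move the odd symbol $f$ to the front in the first summand, and the odd symbol $x$ to the front in the second. This reverses the sign of the differential on each summand. After changing the sign of the basis of $U$, we obtain the complex of $G'$ with the block of (B4), with its differential negated.

In both cases the joining map has bidegree $(1,0)$, which gives $U$ the weights prescribed in Definition~\ref{rules}.
\end{proof}

\subsection{A single edge}

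\begin{lemma}\label{single}
Let $G$ consist of two vertices and one edge, labelled by a block $V$. Then
\[
H(C(G))\cong(\ker\Phi\oplus F_+)\oplus(\coker\Phi\oplus F_-).
\]
Weight $w$ lies in bigrading $(w,w)$ in the first summand and $(w,w-1)$ in the second.
\end{lemma}

\begin{proof}
For each basis vector $v$, the empty state of $G_v$ contributes two generators. Call them $1_v$ and $u_v$; they have bigradings $(w,w)$ and $(w,w-1)$, where $w=w(v)$. The term $\lambda\otimes u$ sends $1_v$ to $u_{\lambda v}$ and vanishes on all other generators.

Suppose $d(v)>0$. Then $\Z\cdot1_v$ is a direct summand of the complex $C(G_v)$. The generator of a one-edge state maps to $u_v$ and to nothing else, and we cancel one such generator against $u_v$.

Suppose $d(v)<0$. Then $\Z\cdot u_v$ is a direct summand of $C(G_v)$. The generator of a one-edge state occurs in the differential of $1_v$ and of nothing else, and we cancel $1_v$ against one such generator.

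By these observations, none of the cancellations produces a correction term in \eqref{gauss}. The surviving $1_v$ span $V_{\ge0}$, the surviving $u_v$ span $V_{\le0}$, and the differential between them is $\Phi$. The rest of the complex splits off as a direct sum over the $v$ with $d(v)\ne0$. The summand for $v$ has homology $H(C(G_v))$ with the class $1_v$ or $u_v$ removed.

The graph $G_v$ is the Tait graph of a $(2,|d(v)|)$ torus link or its mirror. This link is alternating, so its homology is free and lies on one diagonal, with ranks given by the Jones polynomial. If $d(v)<0$, there is one generator in each of the gradings $h=w,w+2,w+3,\dots,w+|d(v)|$, the first being $u_v$. If $d(v)>0$, there is one in each of $h=w,w-2,w-3,\dots,w-d(v)$, the first being $1_v$. The generators other than the first give $F_-$ and $F_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Start with the Tait graph. Follow the construction of each rational tangle, using Lemma~\ref{parallel} for (B2) and Lemma~\ref{series} for (B3) and (B4). This leaves $k$ parallel edges, labelled by the blocks for $r_1,\dots,r_k$. Lemma~\ref{parallel} merges them into one edge labelled by $V$, and Lemma~\ref{single} gives the homology.

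If (B3) was used $s'$ times, the total shift in $(h,j)$ is $(s-s',-s')$. We also have $\nu=2+s+s'$ and $|E_+|=p+s'$. Proposition~\ref{model} now gives the stated values of $t$ and $q$.
\end{proof}

\section{Proofs for pretzel links}

\subsection{The transposed map}\label{transpose}

Consider $P(-l,n_1,\dots,n_k)$ with $l$ and all $n_i$ positive, and call the variables $x,y_1,\dots,y_k$. Write the basis vector dual to $x^{l-1-a}\prod y_i^{j_i-1}$ as
\[
x^a\prod_iy_i^{-j_i},\qquad 0\le a<l,\quad 1\le j_i\le n_i.
\]
Its degree is the number of $i$ with $j_i=1$, minus one if $a=0$. The transpose $\lambda^T$ multiplies by $x+\sum y_i$ and discards the monomials which leave the allowed range. The transpose of $\Phi$ is the induced map
\[
\Phi^T\colon V^*_{\le0}\longrightarrow V^*/V^*_{<0}.
\]

\subsection{Three strands}

\begin{proof}[Proof of Theorem~\ref{three}]
Write the basis of $V^*$ as $x^ay^{-i}z^{-j}$, and call $\omega=i+j-a$ the \emph{level} of this monomial. It is dual to a vector of weight $\omega-2$. We have $p=2$ and $s=l-1$. The monomials of degree $2$ are those with $i=j=1$ and $a\ge1$. So $F_+$ has one generator for each level with $1-l\le\omega\le-1$, and $F_-=0$.

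We first simplify $\Phi^T$. Let $J$ be the span of the monomials with $i,j\ge2$. Let $J'$ be the span of the $y^{-1}z^{-j}$ with $j\ge2$ and the $y^{-i}z^{-1}$ with $i\ge2$. Then $V^*_{\le0}=J\oplus J'$, and $V^*_{<0}$ is spanned by the $y^{-i}z^{-j}$ with $i,j\ge2$.

On $J$, the map $\lambda^T$ is triangular with respect to $i$, with leading term multiplication by $y$. It is therefore injective, and $Q=V^*/\lambda^T(J)$ is free on the monomials with $i=m$ or $j=1$. Thus $Q$ is a free $\Z[x]/(x^l)$-module, with one generator for each value of $i+j$ from $2$ to $m+n$. The map $\Phi^T$ has the same kernel and cokernel as
\[
\psi\colon J'\oplus V^*_{<0}\to Q,\qquad(\xi,\xi')\mapsto\lambda^T\xi+\xi'.
\]

Next let
\[
R=\Z[x,y^{\pm1},z^{\pm1}]/(x^l,\ x+y+z)\cong\Z[x,y^{\pm1}]/(x^l).
\]
There is an evident map $Q\to R$. Modulo $x$, it sends the generators of $Q$ to $\pm y^{-2},\dots,\pm y^{-m-n}$. Since $x$ is nilpotent, it identifies $Q$ with a direct summand of $R$. In $R$ we have
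\[
\lambda^T(y^{-1}z^{-j})=(x+z)y^{-1}z^{-j}=-z^{-j},
\]
and similarly $\lambda^T(y^{-i}z^{-1})=-y^{-i}$. So, up to sign, $\psi$ sends the basis of its domain to the monomials $y^{-i}z^{-j}$ with $(i,j)\in I_m\times I_n$ and $(i,j)\ne(0,0)$.

Setting $\tau=z/y$ identifies the part of $R$ of level $\omega$ with $\Z[\tau]/(1+\tau)^l$. In this level $\psi$ is the map
\[
\psi_\omega\colon\Z^{A_\omega}\to Q_\omega\subset\Z[\tau]/(1+\tau)^l,\qquad i\mapsto\tau^i,
\]
where $A_\omega=\{i\in I_m:\omega-i\in I_n\}$ for $\omega\ge2$, and $A_\omega$ is empty otherwise.

By the Vandermonde determinant, any $l$ distinct powers of $\tau$ are linearly independent modulo $(1+\tau)^l$. Hence $\psi_\omega$ has maximal rank. Counting generators gives
\[
\operatorname{rank}Q_\omega-|A_\omega|+\operatorname{rank}(F_+)_\omega=\chi_\omega,
\]
and $F_+$ occurs only in levels where $A_\omega$ is empty. This proves the assertions about ranks, and the gradings follow from Theorem~\ref{main}.

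The cokernels of a matrix and its transpose have isomorphic torsion. It remains to show that the quotient of $\Z[\tau]/(1+\tau)^l$ by the $\tau^i$ with $i\in A_\omega$ has torsion $T_\omega$. Any $l$ consecutive powers of $\tau$ form a basis. So there is no torsion if $A_\omega$ is contained in, or contains, a set of $l$ consecutive integers. There are three cases.

If $\omega>n$, then $A_\omega$ is an interval, and there is no torsion.

If $m<\omega\le n$, then $A_\omega=\{0\}\cup\{2,\dots,\mu\}$, where $\mu=\min(m,\omega-2)$. Torsion is possible only for $\mu=l$. The quotient is then generated by $\tau$, with the single relation $l\tau=0$. This happens when $m=l$ and $\omega\ge l+2$, and when $m=l+1$ and $\omega=l+2$.

If $2\le\omega\le m$, then $A_\omega=\{0,\dots,\omega\}\setminus\{1,\omega-1\}$. Torsion is possible only for $l\le\omega\le l+2$. The quotient is then generated by $\tau$ and $\tau^{\omega-1}$, with one relation coming from $\tau^c(1+\tau)^l$ for each $0\le c\le\omega-l$.
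\begin{itemize}
\item For $\omega=l$ the relation is $l(\tau+\tau^{l-1})$, or $2\tau$ if $l=2$. The torsion is $\Z/l$.
\item For $\omega=l+1$ the relations are $l\tau+\tau^l$ and $\tau+l\tau^l$. The quotient is $\Z/(l^2-1)$.
\item For $\omega=l+2$ the relations are $l\tau$, $\tau+\tau^{l+1}$ and $l\tau^{l+1}$. The quotient is $\Z/l$.
\end{itemize}
Together these cases give $T_\omega$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{embed}]
A finite abelian group embeds in $(\Z/l)^{n-l}$ for some $n>l\ge2$. Take $L=P(-l,l,n)$. Here $|A_\omega|\le|I_l|=l$, so every $\psi_\omega$ is injective and every $\chi_\omega$ is nonnegative.
\end{proof}

\subsection{Any number of strands}

We use the following result of Champanerkar and Ording \cite{CO}. If $0<r_i<1$ and $\varepsilon\in\Z$, then $M(r_1,\dots,r_k,-\varepsilon)$ is quasi-alternating provided that $\varepsilon\le0$, or that $\varepsilon=1$ and $r_i+r_j>1$ for some $i\ne j$.

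\begin{proof}[Proof of Theorem~\ref{qa}]
The forward implication is in \cite[Section 5]{ORS}. Suppose that $L$ is not quasi-alternating. After flypes, we may write $L=M(r_1,\dots,r_k,-\varepsilon)$, where each $r_i$ has the form $1/n$ or $(n-1)/n$ with $n\ge2$. Mirroring replaces $r_i$ by $1-r_i$ and $\varepsilon$ by $k-\varepsilon$, so $1\le\varepsilon\le k-1$.

If $k\le2$, then $L$ is a two-bridge link which is not quasi-alternating. So it is the two-component unlink, whose homology occupies two diagonals. Assume $k\ge3$. The block $V$ has basis vectors of degrees $k-\varepsilon$ and $-\varepsilon$. If $2\le\varepsilon\le k-2$, then $F_+$ and $F_-$ are both nonzero, and we are done.

Otherwise, $L$ or its mirror has $\varepsilon=1$ and $r_i+r_j\le1$ for all $i\ne j$. Call this link $L'$. It has $F_+\ne0$. At most one of its fractions $r_i$ exceeds $1/2$. So, up to the order of the strands, which does not affect $V$, either $L'=P(-l,n_1,\dots,n_{k-1})$ with all $n_i\ge l\ge2$, or $L'=P(-1,n_1,\dots,n_k)$ with all $n_i\ge2$.

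We use the notation of Section~\ref{transpose}, and put $\sigma=\sum y_i$. In the first case, let
\[
\xi=\prod_iy_i^{-l}\cdot\sum_{a=0}^{l-1}(-x)^a\sigma^{l-1-a}.
\]
A monomial of $\xi$ with some $j_i=1$ has $a=0$, and all its other $j_{i'}$ equal $l$. So $\xi\in V^*_{\le0}$, and $\xi$ is primitive because its last term has coefficient $\pm1$. The element $\lambda^T\xi$ is obtained from $\sigma^l\prod y_i^{-l}$ by discarding monomials. Those with all $j_i\ge2$ have degree $-1$, and those with some $j_i=1$ have coefficient $l$. Hence $\Phi^T\xi$ is divisible by $l$.

In the second case, let $\xi=\sigma\prod y_i^{-2}$. This is a primitive element of $V^*_{\le0}$, and $\Phi^T\xi$ is divisible by $2$.

In both cases $\Phi^T$ fails to be injective modulo some prime. It follows that $\coker\Phi\ne0$, so $\Kh(L')$ occupies two diagonals. For the mirror of $L'$, the map is $\Phi^T$ and $F_-\ne0$. Either $\ker\Phi^T\ne0$, and two diagonals are occupied, or $\coker\Phi^T$ has torsion. This completes the proof.
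\end{proof}

\end{document}
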